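\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\cW{\mathcal{W}}
\def\e{\varepsilon}
\def\k{\kappa}
\newcommand{\les}{\lesssim}
\newcommand{\hN}{\widehat{N}}

\begin{document}

\title{A martingale proof of the quantitative CLT for the\\
hyperbolic Anderson model with L\'evy colored noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the quantitative central limit theorem of
Balan and Stephenson \cite{BS26} for the spatial integral of the one-dimensional
hyperbolic Anderson model with L\'evy colored noise. It\^o's formula is applied
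twice: first to show that quadratic functionals of the solution are concentrated,
and then to compare a martingale with a normal variable. Malliavin calculus and
Stein's method are not used. One argument covers integrable kernels and Riesz
kernels, in the Fortet--Mourier, 1-Wasserstein and Kolmogorov distances. For Riesz
kernels it also gives the endpoint exponent, which is excluded in \cite{BS26}.
\end{abstract}

\tableofcontents

\section{Introduction}

When a stochastic partial differential equation is driven by a spatially
homogeneous noise, the integral of its solution over a large interval is often
close to Gaussian. Huang, Nualart and Viitasaari \cite{HNV20} proved a
{\em quantitative central limit theorem} (QCLT) of this kind for the heat equation
with Gaussian white noise, by the Malliavin--Stein method. The wave equation with
Gaussian noise was treated in \cite{DNZ20,NZ22}.

\medskip

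For the wave equation with L\'evy white noise, QCLTs were obtained by Balan and
Zheng \cite{BZ24,BZ26}, using Malliavin calculus on the Poisson space. Li and
Milesis \cite{LM26} have since found a shorter proof, with better rates: the
solution has a finite range of dependence, so a theorem of Chen and Shao
\cite{CS04} applies. This property is lost when the noise is colored by a kernel
with unbounded support. For the colored noise of \cite{BJ25}, the only proof that
we know is the one of Balan and Stephenson \cite{BS26}. It expands the solution in
Poisson chaos, bounds its first two Malliavin derivatives, and then estimates, for
each of two classes of kernels, the seven terms in Trauthwein's second-order
Poincar\'e inequality \cite{T25}. Our purpose is to obtain the same theorem from
It\^o calculus alone.

\medskip

The equation is the hyperbolic Anderson model
\begin{equation}
\label{HAM}
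\begin{cases}
\partial_t^2u(t,x)=\partial_x^2u(t,x)+u(t,x)\dot X(t,x), & t>0,\ x\in\bR,\\
u(0,x)=1,\quad \partial_tu(0,x)=0, & x\in\bR.
\end{cases}
\end{equation}
To describe the noise, let $\nu$ be a non-zero measure on
$\bR_0=\bR\setminus\{0\}$, put $m_q=\int_{\bR_0}|z|^q\nu(dz)$, and suppose that
$m_2<\infty$. Equip $E=\bR\times\bR_0$ with the measure $\mu(dy,dz)=dy\,\nu(dz)$.
Let $N$ be a Poisson random measure on $\bR_+\times E$ with intensity
$ds\,\mu(d\xi)$, and let $\hN$ be its compensated version. Predictability always
refers to the augmented filtration of $N$. The L\'evy white noise is
$L(ds,dy)=\int_{\bR_0}z\,\hN(ds,dy,dz)$.

Let $\k:\bR\to[0,\infty]$ be a symmetric Borel function which is not a.e.\ zero,
and let $f=\k*\k$. The {\em L\'evy colored noise} $X$ is $L$ convolved in space
with $\k$, in the sense that
\begin{equation}
\label{def-X}
\int_0^t\int_{\bR}\Psi(s,y)X(ds,dy)
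=\int_0^t\int_{\bR}\big(\Psi(s,\cdot)*\k\big)(y)L(ds,dy)
\end{equation}
for predictable $\Psi$ with
$\bE\int_0^t\||\Psi(s,\cdot)|*\k\|_{L^2(\bR)}^2ds<\infty$. For the kernels of
\cite{BS26}, this is the Walsh integral used there, by Lemma 3.1 of \cite{BJ25}.
With $G_t(x)=\frac12 1_{\{|x|<t\}}$, a {\em solution} of \eqref{HAM} is a
predictable field $u$, bounded in $L^2(\Omega)$ on every strip $[0,T]\times\bR$,
such that
\begin{equation}
\label{mild}
u(t,x)=1+\int_0^t\int_{\bR}G_{t-s}(x-y)u(s,y)X(ds,dy).
\end{equation}
Existence and uniqueness are recalled in Lemma \ref{lem-u}. We study
\[
F_R(t)=\int_{-R}^R\big(u(t,x)-1\big)dx,
\qquad \sigma_R^2(t)={\rm Var}\big(F_R(t)\big).
\]

The distances $d_W$ (1-Wasserstein), $d_{FM}$ (Fortet--Mourier) and $d_K$
(Kolmogorov) between two random variables $Y,Y'$ are the suprema of
$|\bE h(Y)-\bE h(Y')|$ over, respectively, the functions with
${\rm Lip}(h)\le1$, the functions with $\|h\|_\infty+{\rm Lip}(h)\le1$, and the
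indicators $h=1_{(-\infty,b]}$. Below, ${\rm dist}$ stands for any of the three,
and $Z$ is a standard normal variable. The rate will be expressed through the
function
\[
\k_R=\k*1_{[-R,R]},\qquad R>0.
\]

\begin{theorem}[Quantitative CLT]
\label{main}
Let $p\in(1,2]$. Suppose that $m_p+m_{2p}<\infty$ and $\k_1\in L^p(\bR)$. For every
$t>0$, there is a constant $C_t$, depending only on $(t,p,\nu,\k)$, such that for
all $R>0$ we have $\sigma_R(t)>0$ and
\[
{\rm dist}\left(\frac{F_R(t)}{\sigma_R(t)},Z\right)
\le C_t\,\frac{\|\k_R\|_{L^p(\bR)}}{R}.
\]
\end{theorem}

\begin{corollary}
\label{cor}
Let $p\in(1,2]$, and suppose that $m_p+m_{2p}<\infty$. Let $t>0$.

\noindent{\rm (i)} If $\k\in L^1(\bR)$, then for all $R>0$,
\[
{\rm dist}\left(\frac{F_R(t)}{\sigma_R(t)},Z\right)\le C_tR^{-(1-\frac1p)}.
\]
{\rm (ii)} If $\k(x)=c_\alpha|x|^{-(1-\alpha/2)}$ is the Riesz kernel of order
$\alpha/2$, with $\alpha\in(0,1)$, and if $p>\frac{2}{2-\alpha}$, then for all $R>0$,
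\[
{\rm dist}\left(\frac{F_R(t)}{\sigma_R(t)},Z\right)\le C_tR^{-\gamma}
\quad\mbox{for every }\gamma\in\Big(0,\,1-\frac1p-\frac\alpha2\Big].
\]
\end{corollary}

Corollary \ref{cor} is Theorem 1.5 of \cite{BS26}, with the right endpoint added in
(ii), and without the continuity and Fourier conditions on $\k$ imposed there.

\medskip

For the proof, we freeze $t$ in the wave kernel and view $F_R(t)/\sigma_R(t)$ as
the terminal value of a martingale $(M_s)_{s\le t}$. The derivative $A_s$ of its
predictable quadratic variation is a quadratic form in $u(s,\cdot)$. Since
\eqref{HAM} is linear, the products $u(s,x)u(s,x')$ satisfy a closed linear equation
with a martingale forcing term. Gronwall's lemma then shows that $A_s$ is close to
its mean (Theorem \ref{key}). A second use of It\^o's formula converts this into a
normal approximation (Theorem \ref{mart}). The general martingale bounds of
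\cite{HB70,H88} would lose a power at this step. We avoid the loss because $A_s$ is
controlled at each time $s$, and its mean vanishes like $(t-s)^2$.

\medskip

Several ingredients come from earlier work. Concentration of the quadratic
variation is a familiar route to Gaussian fluctuations for directed polymers and
the stochastic heat equation; see \cite{CL17,CCM18}. The proof of Theorem
\ref{mart} is a continuous-time form of Lindeberg's method. Its Gaussian smoothing,
and the device of bounding the Kolmogorov distance in terms of itself, follow
Bolthausen \cite{B82}. Related Wasserstein bounds were proved by R\"ollin
\cite{R18} for discrete martingales, and by Breton and Privault \cite{BP22} for
jump-diffusions, the latter also through It\^o's formula and a backward equation.

\begin{remark}
{\rm a) For the Riesz kernel and $p=2$, the endpoint rate is $R^{-(1-\alpha)/2}$.
This is the rate found in \cite{DNZ20} for Gaussian noise with the same covariance.
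We do not claim that the rates are optimal.

b) The article \cite{BS26} also proves spatial ergodicity, a limiting covariance
formula and a functional CLT. These results are neither used nor reproved here.}
\end{remark}

Section \ref{sec-prelim} collects the moment inequalities and the elementary facts
about $\k$ and $u$ that we need. Theorems \ref{key} and \ref{mart} are proved in
Sections \ref{sec-key} and \ref{sec-mart}, which are independent of each other.
They are combined in Section \ref{sec-proofs}.

\medskip

As for notation, $\|\cdot\|_q$ is the norm of $L^q(\Omega)$ and $\|\cdot\|_{L^q}$ is
the norm of $L^q(\bR)$. The time $t>0$ is fixed from now on, and the hypotheses of
Theorem \ref{main} are in force, except in Section \ref{sec-mart}. The constants
implied by $\les$ and by $\asymp$ (inequalities in both directions) depend only on
$(t,p,\nu,\k)$. In particular, they do not depend on $R$.

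\section{Preliminaries}
\label{sec-prelim}

\subsection{Moment inequalities}

Besides It\^o's formula and integration by parts for semimartingales
\cite[Chapter II]{P04}, we use two classical inequalities; see Theorem 1 of
\cite{MR14}. If $V$ is predictable and the right-hand side is finite, then
\begin{align}
\label{small}
\bE\Big|\int_0^t\!\int_EV\,d\hN\Big|^q
&\le C_q\,\bE\int_0^t\!\int_E|V|^qd\mu\,ds, && 1<q\le2,\\
\label{large}
\bE\Big|\int_0^t\!\int_EV\,d\hN\Big|^q
&\le C_q\,\bE\Big[\Big(\int_0^t\!\int_EV^2d\mu\,ds\Big)^{q/2}
+\int_0^t\!\int_E|V|^qd\mu\,ds\Big], && q\ge2.
\end{align}
By \eqref{small}, for $1<q\le 2$ the stochastic integral is a bounded operator on
the predictable elements of $L^q(\Omega\times[0,t]\times E)$. It therefore commutes
with Bochner integrals in this space. This is the form of the stochastic Fubini
theorem that we use.

\subsection{The kernel and the solution}

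\begin{lemma}
\label{lem-k}
Let $R,S>0$ and $1\le q<\infty$. Then:

\noindent{\rm a)} $\|\k_S\|_{L^q}\le\lceil S/R\rceil\,\|\k_R\|_{L^q}$;

\noindent{\rm b)} $2R\,\|\k_R\|_{L^\infty}^q\le2^q\|\k_R\|_{L^q}^q$;

\noindent{\rm c)} $2R\int_{-4R}^{4R}f(\ell)d\ell\le25\,\|\k_R\|_{L^2}^2$.

\noindent In particular, $0<\|\k_R\|_{L^q}<\infty$ for all $R>0$ and
$q\in[p,\infty]$.
\end{lemma}

\begin{proof}
For a), cover $[-S,S]$ by $\lceil S/R\rceil$ translates of $[-R,R]$. For b), note
that $\k_R(y)\le\k_{2R}(y+x)$ when $|x|\le R$; raise this to the power $q$,
integrate in $x$, and use a). For c), the left-hand side is at most
$\int_{[-5R,5R]^2}f(x-x')dxdx'=\|\k_{5R}\|_{L^2}^2$, and a) applies again. The last
claim follows from a) and b) with $q=p$, since $\k_1\in L^p(\bR)$ and $\k$ is not
a.e.\ zero.
\end{proof}

The next lemma is contained in Theorems 5.2 and 5.6 of \cite{BJ25} for the kernels
considered there. We include the usual argument.

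\begin{lemma}
\label{lem-u}
Equation \eqref{HAM} has a unique solution. It satisfies $\bE u(s,x)=1$ and
\[
K:=\sup_{s\le t,\,x\in\bR}\|u(s,x)\|_{2p}<\infty.
\]
\end{lemma}

\begin{proof}
Let $q\in\{2,2p\}$, and let $v$ be predictable with $\sup_x\|v(r,x)\|_q\le n(r)$
for a bounded Borel function $n$. For $r<s\le t$ we have $G_{s-r}\le1_{[-t,t]}$, so
Minkowski's inequality gives
\begin{equation}
\label{mink}
\Big\|\int_{\bR}G_{s-r}(b)\,v(r,x+b)\,\k(y-x-b)\,db\Big\|_q\le n(r)\,\k_t(y-x).
\end{equation}
Since $\k_t\in L^2(\bR)\cap L^q(\bR)$, it follows from \eqref{def-X} and
\eqref{large} that
\[
\sup_{x\in\bR}\bE\Big|\int_0^s\int_{\bR}G_{s-r}(x-y)v(r,y)X(dr,dy)\Big|^q
\les\int_0^sn(r)^qdr.
\]
The same computation and dominated convergence show that this stochastic integral
is $L^q(\Omega)$-continuous in $(s,x)$, so it has a predictable modification. Thus
the Picard iterates of \eqref{mild}, started from $u_0=1$, are well defined and
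satisfy $\bE|u_j(s,x)-u_{j-1}(s,x)|^{2p}\le(Cs)^j/j!$. They converge in
$L^{2p}(\Omega)$, uniformly on $[0,t]\times\bR$, to a solution. Uniqueness follows
from the case $q=2$ and Gronwall's lemma. The mean is $1$ because stochastic
integrals are centered.
\end{proof}

\section{Quadratic functionals of the solution}
\label{sec-key}

This section contains the estimate that takes the place of the bounds on Malliavin
derivatives in \cite{BS26}. Let $\cW_R$ be the set of Borel functions
$w:\bR\to[-1,1]$ that vanish outside some interval of length $4R$. This set is
invariant under translations. For $w\in\cW_R$ and $\ell\in\bR$, put
\[
Q_s(w,\ell)=\int_{\bR}w(x)\Big(u(s,x)u(s,x+\ell)-\bE\big[u(s,x)u(s,x+\ell)\big]\Big)dx.
\]

\begin{theorem}
\label{key}
For all $R>0$, $s\in[0,t]$, $w\in\cW_R$ and $\ell\in\bR$,
\[
\|Q_s(w,\ell)\|_p\les\|\k_R\|_{L^p}.
\]
\end{theorem}

\begin{proof}
Fix $s$, $w$ and $\ell$. For $r\le s$, define
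\[
\Theta_x(r,y)=\int_{\bR}G_{s-r}(b)\,u(r,x+b)\,\k(y-x-b)\,db,\qquad
U_x(r)=1+\int_0^r\int_{\bR}\Theta_x\,dL.
\]
Then $U_x$ is a martingale with $U_x(s)=u(s,x)$. Hence $\|U_x(r-)\|_{2p}\le K$.
By \eqref{mink}, we also have $\|\Theta_x(r,y)\|_{2p}\le K\k_t(y-x)$.

The quadratic covariation of $U_x$ and $U_{x+\ell}$ is the integral of
$z^2\Theta_x\Theta_{x+\ell}$ with respect to $N$. Integrating by parts and
compensating this term, we get
\begin{equation}
\label{product}
u(s,x)u(s,x+\ell)=1+\int_0^s\!\int_EH_x\,d\hN
+m_2\int_0^s\!\int_{\bR}\Theta_x(r,y)\Theta_{x+\ell}(r,y)\,dy\,dr,
\end{equation}
where
\[
H_x(r,y,z)=zU_x(r-)\Theta_{x+\ell}(r,y)+zU_{x+\ell}(r-)\Theta_x(r,y)
+z^2\Theta_x(r,y)\Theta_{x+\ell}(r,y).
\]
By the Cauchy--Schwarz inequality and the boundedness of $\k_t$,
\begin{equation}
\label{H}
\|H_x(r,y,z)\|_p\les(|z|+z^2)\big(\k_t(y-x)+\k_t(y-x-\ell)\big).
\end{equation}
Thus $H_x\in L^p(\Omega\times[0,s]\times E)$. The same bounds, applied to
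differences, show by dominated convergence that $x\mapsto H_x$ is continuous in this
space.

In the last term of \eqref{product}, integration in $y$ gives
\[
\int_{\bR}\Theta_x(r,y)\Theta_{x+\ell}(r,y)dy
=\int_{\bR^2}u(r,x+b)\,u(r,x+\ell+b')\,\pi_r(db,db'),
\]
where $\pi_r(db,db')=G_{s-r}(b)G_{s-r}(b')f(\ell+b'-b)\,db\,db'$. This identity with
$u$ replaced by $1$ shows that
$\pi_r(\bR^2)\le\int_{\bR}\k_t(y)\k_t(y-\ell)dy\le\|\k_t\|_{L^2}^2$.

Now subtract the mean from \eqref{product} and integrate against $w(x)dx$. With
$\overline H=\int_{\bR}w(x)H_x\,dx$, we obtain the closed equation
\begin{equation}
\label{closed}
Q_s(w,\ell)=\int_0^s\!\int_E\overline H\,d\hN
+m_2\int_0^s\!\int_{\bR^2}Q_r\big(w(\cdot-b),\ell+b'-b\big)\,\pi_r(db,db')\,dr.
\end{equation}
By \eqref{small}, \eqref{H} and $m_p+m_{2p}<\infty$,
\[
\Big\|\int_0^s\!\int_E\overline H\,d\hN\Big\|_p
\les\big\||w|*\k_t\big\|_{L^p}
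\le2t\,\big\||w|*\k\big\|_{L^p}
\le2t\,\|\k_{2R}\|_{L^p}\les\|\k_R\|_{L^p}.
\]
Let $\psi(s)$ be the supremum of $\|Q_r(w,\ell)\|_p$ over $r\le s$, $w\in\cW_R$ and
$\ell\in\bR$. This function is non-decreasing and bounded by $8RK^2$. By
\eqref{closed},
\[
\psi(s)\les\|\k_R\|_{L^p}+\int_0^s\psi(r)dr,
\]
and Gronwall's lemma finishes the proof.
\end{proof}

\section{Normal approximation of martingales}
\label{sec-mart}

The result of this section does not involve the equation. Let $V$ be a predictable
process on $[0,t]\times E$, and set
\[
A_s=\int_EV(s,\xi)^2\mu(d\xi),\qquad a_s=\bE A_s,\qquad
M_s=\int_0^s\!\int_EV\,d\hN.
\]
We assume that $\int_0^ta_sds=1$, so that $M_t$ has variance $1$.

\begin{theorem}
\label{mart}
Let $p\in(1,2]$ and $c,\e>0$. Suppose that for all $s\in(0,t)$,
\begin{gather}
\label{cond1}
0<a_s\le c\Big(\int_s^ta_rdr\Big)^{2/3},\\
\label{cond2}
\bE|A_s-a_s|^p+\bE\int_E|V(s,\xi)|^{2p}\mu(d\xi)\le(\e a_s)^p.
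\end{gather}
Then $d_W(M_t,Z)+d_K(M_t,Z)\le C\e$, where $C$ depends only on $p$ and $c$.
\end{theorem}

\begin{proof}
In this proof, implied constants depend only on $p$ and $c$. Both distances are at
most $2$, so we may assume that $\e\le\e_0$ for a small constant
$\e_0=\e_0(p,c)\le 1$. Take $Z$ independent of $N$, denote its density by $\phi$,
and put
\[
\rho_s=\Big(\e^2+\int_s^ta_rdr\Big)^{1/2}\in[\e,2],\qquad
Y_s=M_s+\rho_sZ,\qquad \delta=\sup_{s\le t}d_K(Y_s,Y_0).
\]
The variables $Y_s$ interpolate between $Y_0=\sqrt{1+\e^2}\,Z$ and $Y_t=M_t+\e Z$.

\medskip

{\em Step 1.} (smoothing) Let $h$ be either a $1$-Lipschitz function or an indicator
$1_{(-\infty,b]}$, and let $g_s(x)=\bE h(x+\rho_sZ)$. For $j\ge1$,
\[
\rho_s^j\,g_s^{(j)}(x)=(-1)^j\int_{\bR}\big(h(x+\rho_sy)-h(x)\big)\phi^{(j)}(y)dy.
\]
Hence $|g_s^{(j)}|\les\rho_s^{-j}$ for $1\le j\le4$, in both cases. In particular,
the random variable
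\[
\eta_s=\rho_s^2|g_s''(M_s)|+\rho_s^3|g_s'''(M_s)|
\]
satisfies $\eta_s\les1$. We claim that
\begin{equation}
\label{eta}
\bE\eta_s^2\les\rho_s+\delta.
\end{equation}
If $h$ is Lipschitz, the formula for $g_s^{(j)}$ gives $\eta_s\les\rho_s$, which is
enough. If $h=1_{(-\infty,b]}$, put $W_s=(b-M_s)/\rho_s$. Then
$\eta_s=|\phi'(W_s)|+|\phi''(W_s)|$, so $\eta_s^2\les\phi(W_s)$. For every $x\in\bR$,
\[
\bP(|Z-x|\le1)=\phi(x)\int_{-1}^1e^{-y^2/2}\cosh(xy)\,dy\ge\phi(x).
\]
Conditioning on $M_s$, we deduce that
\begin{equation}
\label{anti}
\bE\phi(W_s)\le\bP(|Y_s-b|\le\rho_s)\le\bP(|Y_0-b|\le\rho_s)+2\delta
\le\rho_s+2\delta.
\end{equation}
This proves \eqref{eta}.

\medskip

{\em Step 2.} (It\^o's formula) We have $\partial_sg_s=-\frac12a_sg_s''$ for a.e.\
$s$, and $\bE h(Y_s)=\bE g_s(M_s)$. Apply It\^o's formula to $g_s(M_s)$, which is a
smooth function of $(\rho_s,M_s)$. The martingale term is centered because $g_s'$ is
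bounded, and $M_{s-}=M_s$ for a.e.\ $s$. Therefore
\begin{equation}
\label{ito}
\bE h(Y_s)-\bE h(Y_0)=\int_0^s\bE\Delta_r\,dr,
\end{equation}
where
\begin{align*}
\Delta_s&=\tfrac12g_s''(M_s)(A_s-a_s)+\int_ET_s\big(V(s,\xi)\big)\mu(d\xi),\\
T_s(v)&=g_s(M_s+v)-g_s(M_s)-vg_s'(M_s)-\tfrac12v^2g_s''(M_s).
\end{align*}

Let $\theta\in(0,1]$ and $k=|v|/\rho_s$. Taylor's formula, at orders two and four,
gives
\[
|T_s(v)|\les k^2\min\{1,\eta_sk+k^2\}\les\theta\eta_s^2k^2+\theta^{1-p}k^{2p}.
\]
For the second inequality, we used $\eta_sk+k^2\le\theta\eta_s^2+2k^2/\theta$ and
$\min\{1,x\}\le x^{p-1}$. Since $\theta\eta_s^2A_s\les\theta\eta_s^2a_s+\eta_s|A_s-a_s|$,
it follows that
\[
\rho_s^2|\Delta_s|\les\theta\eta_s^2a_s+\eta_s|A_s-a_s|
+\theta^{1-p}\rho_s^{2-2p}\int_E|V(s,\xi)|^{2p}\mu(d\xi).
\]
Let $p'=p/(p-1)\ge2$. By Young's inequality $xy\le\theta x^{p'}+\theta^{1-p}y^p$, and
because $\eta_s^{p'}\les\eta_s^2$, the middle term satisfies
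\[
\eta_s|A_s-a_s|\les\theta\eta_s^2a_s+\theta^{1-p}a_s^{1-p}|A_s-a_s|^p.
\]
Taking expectations and using \eqref{eta} and \eqref{cond2}, we arrive at
\begin{equation}
\label{drift}
\bE|\Delta_s|\les\frac{a_s}{\rho_s^2}\left[\theta(\rho_s+\delta)
+\theta^{1-p}\e^p\Big(1+\Big(\frac{a_s}{\rho_s^2}\Big)^{p-1}\Big)\right].
\end{equation}

\medskip

{\em Step 3.} (integration in time) By \eqref{cond1},
$a_s/\rho_s^2\le c\rho_s^{-2/3}$. Choose $\theta=\e\rho_s^{-5/6}$, which is at most
$\e^{1/6}\le1$. Then \eqref{drift} becomes
\[
\bE|\Delta_s|\les\e\,\frac{a_s}{\rho_s^2}
\Big[\rho_s^{1/6}+\delta\rho_s^{-5/6}+\rho_s^{(p-1)/6}\Big].
\]
Since $a_sds=-2\rho_sd\rho_s$, relation \eqref{ito} yields, for all $s\le t$,
\begin{equation}
\label{self}
|\bE h(Y_s)-\bE h(Y_0)|\les\e\int_\e^2
\Big[\rho^{1/6}+\delta\rho^{-5/6}+\rho^{(p-1)/6}\Big]\frac{d\rho}{\rho}
\les\e+\e^{1/6}\delta.
\end{equation}
Taking the supremum over $s$ and over the indicators $h$, we find
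$\delta\les\e+\e^{1/6}\delta$. If $\e_0$ is small enough, this implies
$\delta\les\e$. Then \eqref{self} also gives $d_W(Y_t,Y_0)\les\e$.

It remains to remove the smoothing. Both distances between $Y_0$ and $Z$ are
$\les\e$, and $d_W(M_t,Y_t)\le\e$. Finally, the bound $\bP(Z>x)\le2\phi(x)$ for
$x\ge0$ and \eqref{anti} give
\[
|\bP(M_t\le b)-\bP(Y_t\le b)|\le\bP(Z>|W_t|)\le2\,\bE\phi(W_t)\le2\e+4\delta\les\e.
\]
The triangle inequality completes the proof.
\end{proof}

\section{Proofs of the main results}
\label{sec-proofs}

\subsection{Quantitative CLT}

\begin{proof}[Proof of Theorem \ref{main}]
Since $d_{FM}\le d_W$, we only need to consider $d_W$ and $d_K$. By \eqref{def-X},
\eqref{mild} and the stochastic Fubini theorem,
\[
F_R(t)=\int_0^t\int_{\bR}\Phi(s,y)L(ds,dy),\qquad
\Phi(s,\cdot)=\big(\varphi_s\,u(s,\cdot)\big)*\k,
\]
where $\varphi_s(y)=\int_{-R}^RG_{t-s}(x-y)dx$. Write $\tau=t-s$. Then $\varphi_s(y)$
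is half the length of $[-R,R]\cap[y-\tau,y+\tau]$, so
\begin{equation}
\label{phi}
\tfrac12\min\{\tau,R\}\,1_{[-R,R]}\le\varphi_s\le\tau\,1_{[-R-t,R+t]}.
\end{equation}
As $\bE\Phi(s,\cdot)=\varphi_s*\k$ is not a.e.\ zero, the It\^o isometry shows that
$\sigma_R(t)>0$.

If $R<t$, the asserted bound is trivial: the distances are at most $2$, while
$\|\k_R\|_{L^p}/R\ge\|\k_t\|_{L^p}/(2t)$ by Lemma \ref{lem-k}.a). So let $R\ge t$. We
apply Theorem \ref{mart} to
\[
V(s,y,z)=\frac{z\,\Phi(s,y)}{\sigma_R(t)},
\qquad\mbox{for which}\qquad M_t=\frac{F_R(t)}{\sigma_R(t)}.
\]

$\bullet$ {\bf The variance.} By \eqref{phi} and Lemma \ref{lem-u},
\begin{equation}
\label{Phi}
\tfrac12\tau\,\k_R(y)\le\bE\Phi(s,y)\le\|\Phi(s,y)\|_2\le\|\Phi(s,y)\|_{2p}
\le K\tau\,\k_{2R}(y).
\end{equation}
With Lemma \ref{lem-k}.a), this gives
$\int_{\bR}\bE\Phi(s,y)^2dy\asymp\tau^2\|\k_R\|_{L^2}^2$. Hence
\[
\sigma_R^2(t)\asymp\|\k_R\|_{L^2}^2\qquad\mbox{and}\qquad a_s\asymp\tau^2.
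\]
Consequently $\int_s^ta_rdr\asymp\tau^3$, and \eqref{cond1} holds with $c$
independent of $R$.

\medskip

$\bullet$ {\bf The quadratic variation.} Expanding the square, we have
\[
\int_{\bR}\Phi(s,y)^2dy=\int_{\bR}f(\ell)\int_{\bR}
\varphi_s(x)\varphi_s(x+\ell)\,u(s,x)u(s,x+\ell)\,dx\,d\ell.
\]
By \eqref{phi}, the function $w_\ell=\tau^{-2}\varphi_s\,\varphi_s(\cdot+\ell)$
belongs to $\cW_R$, and it vanishes identically when $|\ell|>4R$. Theorem \ref{key}
and Lemma \ref{lem-k}.c) give
\[
\|A_s-a_s\|_p\le\frac{m_2\tau^2}{\sigma_R^2(t)}
\int_{-4R}^{4R}f(\ell)\,\|Q_s(w_\ell,\ell)\|_p\,d\ell
\les a_s\,\frac{\|\k_R\|_{L^p}}{R}.
\]

$\bullet$ {\bf The jumps.} Since $\k_t\le\k_R$, Lemma \ref{lem-k}.b) with $q=2$ gives
$\|\k_R\|_{L^\infty}\les\|\k_R\|_{L^\infty}^2\les\|\k_R\|_{L^2}^2/R$. Together with
\eqref{Phi} and $m_{2p}<\infty$, this yields
\[
\Big(\bE\int_E|V(s,\xi)|^{2p}\mu(d\xi)\Big)^{1/p}
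\les\tau^2\,\frac{\|\k_R\|_{L^{2p}}^2}{\|\k_R\|_{L^2}^2}
\le\tau^2\,\frac{\|\k_R\|_{L^p}\|\k_R\|_{L^\infty}}{\|\k_R\|_{L^2}^2}
\les a_s\,\frac{\|\k_R\|_{L^p}}{R}.
\]

Thus \eqref{cond2} holds with $\e=C\|\k_R\|_{L^p}/R$, where $C$ does not depend on
$R$. The result follows from Theorem \ref{mart}.
\end{proof}

\subsection{Integrable kernels and Riesz kernels}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) By Young's convolution inequality, $\|\k_R\|_{L^p}\le(2R)^{1/p}\|\k\|_{L^1}$. So
Theorem \ref{main} applies and gives the stated rate.

(ii) The function $\k_1$ is bounded, and it is $O(|y|^{-(1-\alpha/2)})$ at infinity.
It belongs to $L^p(\bR)$ because $p>\frac{2}{2-\alpha}$. By scaling,
$\k_R(y)=R^{\alpha/2}\k_1(y/R)$, and hence
\[
\frac{\|\k_R\|_{L^p}}{R}=\|\k_1\|_{L^p}\,R^{-(1-\frac1p-\frac\alpha2)}.
\]
Theorem \ref{main} gives the claim for $R\ge1$. For $R<1$, it holds because the
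distances are at most $2$.
\end{proof}

\end{document}
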